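\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\Law}{\mathcal L}
\newcommand{\sI}{\mathscr I}
\newcommand{\sS}{\mathscr S}
\newcommand{\sk}{\mathsf k}
\newcommand{\sa}{\mathsf a}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Convergence to Equilibrium for Singular fBm Driven SDE]{Unique Ergodicity and Exponential Convergence\\ for Fractional SDE with Large Singular Drifts}
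\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long time behaviour of
\[
\mathrm dX_t=g(X_t)\dd t+u(X_t)\dd t+\mathrm dW^H_t,
\]
where $W^H$ is a fractional Brownian motion, $u$ is Lipschitz and dissipative at large distances, and $g\in B^\alpha_{\infty,\infty}$ has arbitrary size. For $H\le\frac12$ we prove that there is exactly one invariant measure whenever $\alpha>\frac12-\frac1{2H}$. This answers a question of M\k{a}dry and Mayorcas, who treated $\alpha>1-\frac1{2H}$. In the latter range, and for every $H\in(0,1)$, we show that the law of the whole future path converges exponentially fast in total variation. For strongly non-convex drifts the previous rate was algebraic, even with smooth coefficients. In the remaining range we obtain the rate $\exp(-ct^{2H})$. The proof splits the noise into independent localised blocks and a remainder. Given the remainder, the solution is a Markov chain, for which we prove a Doeblin condition by a control argument or a degree argument.\\[1ex]
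\textbf{MSC2020 Subject Classification:} 37A25, 60H10, 60H50, 60G22.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Averaging principles and statistical estimators for systems with fractional noise depend on how quickly such systems forget their initial state \cite{LS22,ANPS24,PP26}. We study this question for
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^tg(X_r)\dd r+\int_0^tu(X_r)\dd r+W^H_t .
\end{equation}
Here $W^H$ is an $\R^d$-valued fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, and $g\in B^\alpha_{\infty,\infty}(\R^d;\R^d)$ may be a distribution. The confining field $u$ satisfies, for some $L,\lambda>0$ and $D\ge0$,
\begin{equation}\label{eq:u}
|u(x)-u(y)|\le L|x-y|,\qquad \langle u(x)-u(y),x-y\rangle\le D-\lambda|x-y|^2 .
\end{equation}
This allows potentials with several wells, separated by barriers of any height.

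Two thresholds govern well-posedness. For $\alpha>1-\frac1{2H}$ there is a unique strong solution; see \cite{CG16,GG25} for $u=0$, \cite{MM25,DHL25} for Lipschitz $u$, and \cite{DHL26} for superlinear dissipation. For $\alpha>\frac12-\frac1{2H}$ there are weak solutions \cite{GG25,DHL25}. Butkovsky and Mytnik \cite{BM24} proved that these are unique in law when $u=0$ and $H\le\frac12$.

The ergodic theory of \eqref{eq:sde} with $g=0$ begins with Hairer \cite{Hai05}. He defined invariant measures by adjoining the past of the noise to the state, and proved uniqueness together with an algebraic rate in total variation. See \cite{HO07,DPT19} for multiplicative noise. Faster rates have required some convexity. Panloup and Richard \cite{PR20} obtained a stretched exponential rate for drifts with no repulsive region. Li and Sieber \cite{LS22} obtained an exponential rate when the repulsion is sufficiently weak, and asked whether this rate fails beyond a finite threshold.

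For singular $g$ the two closest works both assume $\alpha>1-\frac1{2H}$ and $D=0$ in their uniqueness results. Dareiotis, Haress and L\^e \cite{DHL25} prove exponential contraction when $g$ is small. M\k{a}dry and Mayorcas \cite{MM25} prove unique ergodicity for $g$ of any size and $H<\frac12$, without a rate. They also construct stationary solutions with Gaussian tails for $\alpha>\frac12-\frac1{2H}$, and ask whether uniqueness persists in that range.

We answer both questions. The notions of solution and invariant measure are given in Section~\ref{sec:solutions}. For two paths $X,N$ we write $\Theta_t(X,N)=(X_{t+s},N_{t+s}-N_t)_{s\ge0}$.

\begin{thm}\label{th:main}
Let $H\in(0,1)$, let $u$ satisfy \eqref{eq:u}, and let $g\in B^\alpha_{\infty,\infty}(\R^d;\R^d)$ with
\begin{equation}\label{eq:alpha}
\alpha>\frac12-\frac1{2H}\quad\text{if }H\le\frac12,\qquad\qquad \alpha>1-\frac3{4H}\quad\text{if }H>\frac12 .
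\end{equation}
Set $\varrho=1$ if $H\ge\frac12$ or $\alpha>1-\frac1{2H}$, and $\varrho=2H$ otherwise. Then the following hold.
\begin{enumerate}
\item For every generalised initial condition, \eqref{eq:sde} has a weak solution, which is unique in law.
\item There is exactly one invariant measure. The corresponding solution is stationary and ergodic. We denote the law of $(X,W^H)$ on $\R_+$ for this solution by $\Pi$.
\item There are $c,C>0$, depending only on $H,d,\alpha,u$ and $\|g\|_{B^\alpha_{\infty,\infty}}$, such that every solution satisfies
\begin{equation}\label{eq:rate}
\big\|\Law(\Theta_t(X,W^H))-\Pi\big\|_{\TV}\le Ce^{-ct^\varrho}+\PP\big(|X_0|>e^{ct}\big),\qquad t\ge0 .
\end{equation}
\item For $\eta\in(0,H)$ there is $\kappa_0=\kappa_0(\eta,H,d,u)>0$, independent of $g$, such that the stationary solution and every solution with bounded $X_0$ satisfy
\[
\sup_{t\ge0}\E\exp\big(\kappa_0\|X\|^2_{C^\eta([t,t+1])}\big)<\infty .
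\]
\end{enumerate}
\end{thm}

Compared with \cite[Thm.~1.1]{MM25}, uniqueness now holds wherever existence was shown, and the convergence is exponential wherever uniqueness was shown. The Gaussian constant $\kappa_0$ no longer degenerates as $g$ grows. Taking $g=0$ replaces the algebraic rate of \cite{Hai05} by an exponential one for all Lipschitz drifts considered there. In particular, for the total variation rate and with the identity as noise matrix, the threshold contemplated in \cite{LS22} does not exist.

\begin{rem}
An exponential rate is the best possible: for $g=0$, $u(x)=-\lambda x$ and $X_0=x\neq 0$, the law of $X_t$ is Gaussian with mean $e^{-\lambda t}x$ and bounded variance. We do not know whether the rate is exponential when $H<\frac12$ and $\alpha\le1-\frac1{2H}$. Unlike \cite{Hai05} for $H<\frac12$, we do not allow $u$ to grow superlinearly. Finally, \eqref{eq:rate} is not a statement about decay of correlations, which is only polynomial already for the fractional Ornstein--Uhlenbeck process.
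\end{rem}

\subsection{Difficulties, Ideas and Organization}

In the coupling of \cite{Hai05}, each failed attempt leaves a trace in the future of the noise. One has to wait for this trace to fade, and the waiting times limit the rate. We instead make the attempts independent from the start. The part of $W^H$ that is independent of the past is written, in law, as
\[
R+\sigma\sum_{k<n}\xi^k(\,\cdot\,-t_k),
\]
where the $\xi^k$ are i.i.d.\ Gaussian paths that are constant outside $[0,2]$, and $R$ is independent of them. Given $R$, the sequence $(X_{t_k})$ is a Markov chain. We prove a Doeblin condition for it which is uniform in $R$. Splitting a Gaussian field into local pieces and a remainder is a familiar device elsewhere, but we have not seen it applied to this problem.

The natural choice of $\xi$ is a \emph{step}, that is, a path which ends at a random level. Steps allow us to merge two solutions by an adapted control. For $H\ge\frac12$ a positive density of steps fits inside $W^H$. For $H<\frac12$ only about $t^{2H}$ of them fit before time $t$, since the variance of $W^H_t$ is $t^{2H}$. To obtain an exponential rate we then use \emph{loops}, which return to zero. A loop moves the solution only through the drift, and $g$ may cancel $u$ on any given ball. We use large loops, for which $u$ dominates, and obtain the Doeblin condition from Brouwer's theorem and the area formula. This needs moments of a Jacobian, hence $\alpha>1-\frac1{2H}$.

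All estimates are proved for smooth $g$, with constants depending on $g$ only through its Besov norm. They pass to the limit once every weak solution is known to be the limit in law of its smooth approximations. For this we adapt the generalised coupling method of \cite{BM24}, which builds on \cite{KS20}. Merging two solutions by a control whose gain blows up at the terminal time is an idea familiar from Harnack inequalities \cite{ATW06}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:apriori} contains the a priori bounds. Section~\ref{sec:weak} treats weak well-posedness. Section~\ref{sec:unique} contains the coupling and the proof of Theorem~\ref{th:main}. The appendices collect Gr\"onwall bounds, two sewing-type estimates, and a computation with fractional integrals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $f_{s,t}=f_t-f_s$, and $[f]_{\eta;I}$ for the $\eta$-H\"older seminorm on $I$. We set $r_+^\theta=r^\theta\mathbf 1_{r>0}$, $\E_s=\E[\,\cdot\,|\cF_s]$ and $\|\cdot\|_m=\|\cdot\|_{L^m(\Omega)}$. If $\zeta$ is $\cF_s$-measurable and $\zeta'$ is integrable, then $\E_s(\zeta+\zeta')$ means $\zeta+\E_s\zeta'$.

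We normalise $\|\mu-\mu'\|_{\TV}=\sup_A|\mu(A)-\mu'(A)|$. On path space this distance is lower semicontinuous under convergence of finite-dimensional distributions. For the relative entropy $\cE=\Ent(\mu|\mu')$ we use the Pinsker and Bretagnolle--Huber inequalities \cite[Sec.~2.4]{Tsy09},
\begin{equation}\label{eq:pinsker}
\|\mu-\mu'\|_{\TV}\le\sqrt{\cE/2},\qquad \|\mu-\mu'\|_{\TV}\le1-\tfrac12e^{-\cE}.
\end{equation}

Let $\cC^\gamma=B^\gamma_{\infty,\infty}$, and let $g_n$ be the convolution of $g$ with the heat kernel at time $1/n$. The conditions on $\alpha$ are open. So we may lower $\alpha$, without changing $\varrho$, and assume that
\[
\alpha<\tfrac12,\qquad \alpha\ne0,\qquad \alpha<0\ \text{ if }H\le\tfrac12,\qquad \|g_n-g\|_{\cC^\alpha}\to0 .
\]
Note that $\|g_n\|_{\cC^\alpha}\le\|g\|_{\cC^\alpha}$. Throughout,
\[
\nu=\tfrac12-H,\qquad\beta=1+\alpha H,\qquad\bar\beta=\beta\wedge1,\qquad\eps=1+(2\alpha-1)H .
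\]
Condition \eqref{eq:alpha} is equivalent to $\eps>\max(0,-\nu)$. It implies $\bar\beta>\frac{1+H}2$.

Constants $c,C$ may depend on $H,d,\alpha,L,\lambda,D$, the parameter $\sigma$ below, the exponents in the statement at hand, and an upper bound for $\|g\|_{\cC^\alpha}$. They never depend on the moment order $m$, on higher norms of $g$, or on the data $X_0,\psi$ below.

\subsection{The Noise}

For $\theta>0$ let $\sI^\theta f(t)=\Gamma(\theta)^{-1}\int_0^t(t-r)^{\theta-1}f(r)\dd r$. Let $\sk_t(r)=(t-r)_+^{-\nu}/\Gamma(1-\nu)$, so that $\sI^{1-\nu}f(t)=\langle\sk_t,f\rangle_{L^2(\R_+)}$. Given a Brownian motion $B$, put
\[
U^s_t=\int_s^t\sk_t(r)\dd B_r,\qquad U=U^0 .
\]
For two-sided $B$ we use the representation $W^H_t=\sigma_H\int_\R(\sk_t-\sk_0)\dd B$, where $\sigma_H$ is a normalising constant. On $\R_+$ it reads $W^H=\sigma_HU+\psi$, where the continuous path $\psi$ is a function of $B|_{\R_-}$. The increments of $B$ and of $W^H$ up to any given time generate the same $\sigma$-algebra, up to null sets \cite[Sec.~3]{Hai05}.

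\begin{defn}
A \emph{set-up} consists of a filtered probability space, an $(\cF_t)$-Brownian motion $B$ in $\R^d$, a number $\sigma>0$, and $\cF_0$-measurable data $X_0\in\R^d$ and $\psi\in C(\R_+;\R^d)$ with $\psi_0=0$. Its noise is $N=\sigma U+\psi$.
\end{defn}

The variable $U^s_t$ is independent of $\cF_s$ and Gaussian with covariance $c(t-s)^{2H}\mathrm{Id}$. Put $\cG_tf(x)=\E f(x+\sigma U_t)$. The standard heat kernel bounds give, for $t\le1$,
\begin{equation}\label{eq:heat}
\|\cG_tf\|_\infty\le Ct^{\gamma H}\|f\|_{\cC^\gamma}\quad(\gamma<0),\qquad [\cG_tf]_{\theta;\R^d}\le Ct^{(\gamma-\theta)H}\|f\|_{\cC^\gamma}\quad(\gamma<\theta,\ \theta\in\{\tfrac12,1\}).
\end{equation}

\subsection{Solution Concept and Invariant Measures}\label{sec:solutions}

\begin{defn}\label{def:sol}
A continuous adapted process $X$ is a \emph{solution} in a given set-up if the process $K$ defined by
\begin{equation}\label{eq:gen}
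X_t=X_0+K_t+\int_0^tu(X_r)\dd r+N_t
\end{equation}
has the following two properties. For every $t$, $\int_0^tg_n(X_r)\dd r\to K_t$ in probability. For every $T$ there is $C_T<\infty$ such that $\|K_{s,t}\|_2\le C_T|t-s|^{(1+H)/2}$ on $[0,T]$.
\end{defn}

The exponent $\frac{1+H}2$ is that of the uniqueness class in \cite{BM24}. For $\alpha>0$ this is the classical notion of solution. For $g\in C_b^\infty$ the solution is $\Phi(X_0,N)$, where $\Phi=(\Phi_t)_{t\ge0}$ is the continuous pathwise solution map. We write $\Phi^n$ for the map associated with $g_n$.

Let $\bar x$ be the $\cF_0$-measurable solution of $\bar x=X_0+\int_0^\cdot u(\bar x)\dd r+\psi$. By Gr\"onwall's lemma, $\|X_t-\bar x_t\|_2$ is locally bounded. Hence $\E_sX_t$ makes sense without moment assumptions on the data.

\begin{rem}[Restarting]\label{rem:restart}
The path $N_{s,s+\cdot}-\sigma U^s_{s+\cdot}$ is continuous and $\cF_s$-measurable. So $X_{s+\cdot}$ is a solution in a new set-up with the same $\sigma$, and it remains one after conditioning on an event of $\cF_s$. Any moment bound that is uniform over set-ups therefore holds from time $s$ onwards, and conditionally on $\cF_s$.
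\end{rem}

A \emph{weak solution} of \eqref{eq:sde} is a solution with $N=W^H$, where $B$ is two-sided and $B|_{\R_-}$ is $\cF_0$-measurable. As in \cite{Hai05}, its \emph{generalised initial condition} is the law $\mu$ of $(X_0,B|_{\R_-})$. This can be any law whose second marginal is Wiener measure. We call $\mu$ \emph{invariant} if $(X_t,(B_{t+s}-B_t)_{s\le0})$ has law $\mu$ for all $t\ge0$. A solution is \emph{stationary} if the law of $\Theta_t(X,W^H)$ does not depend on $t$.

\section{A Priori Estimates and Tightness}\label{sec:apriori}

We call a solution $X$ \emph{$(\kappa,\Lambda)$-regular} on an interval $I$ of length at most $1$ if
\[
\|X_r-\E_sX_r-\sigma U^s_r\|_2\le\Lambda|r-s|^\kappa\qquad\text{for all }s<r\text{ in }I .
\]
Seminorms of this type come from \cite{Ger23} and are used for \eqref{eq:sde} in \cite{DHL25}. They do not depend on the size of $X$. The main result of this section is the following.

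\begin{thm}\label{th:apriori}
Let $g\in C_b^\infty$ and let $X$ be the solution in any set-up. Let $m\ge1$.
\begin{enumerate}[label=(\roman*)]
\item On every interval of length at most $1$, $X$ is $(\beta,C)$-regular and $\|K_{s,t}\|_2\le C|t-s|^{\bar\beta}$.
\item For $\eta\in(0,\bar\beta)$ and $s\ge0$, we have $\big(\E_s[K]^m_{\eta;[s,s+1]}\big)^{1/m}\le Cm^{1-\bar\beta}$.
\item If $H<\frac12$, $\alpha>1-\frac1{2H}$ and $\eta\in(0,\beta-H)$, then $\big\|[\int_0^\cdot\nabla g(X_r)\dd r]_{\eta;[0,1]}\big\|_m\le Cm^{(1-\alpha)H}$.
\end{enumerate}
\end{thm}

Both powers of $m$ are smaller than $\frac12$. So the square of each of these seminorms has exponential moments of every order. We prove the theorem after two lemmas, in which $g$ need not be smooth.

\begin{lem}\label{lem:regular}
Let $X$ be a solution and $|I|\le1$. If $\|K_{s,t}\|_2\le\Gamma|t-s|^\kappa$ on $I$ for some $\kappa\in(0,1]$, then $X$ is $(\kappa,C(1+\Gamma))$-regular on $I$. If $\alpha>0$, then $X$ is $(\beta,C)$-regular on $I$.
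\end{lem}

\begin{proof}
Fix $s$ and let $\Delta_r=X_r-\E_sX_r-\sigma U^s_r$. By \eqref{eq:gen},
\[
\Delta_r=K_{s,r}-\E_sK_{s,r}+\int_s^r\big(u(X_q)-\E_su(X_q)\big)\dd q .
\]
Conditional expectation is the best $L^2$ approximation. So the integrand has norm at most $\|u(X_q)-u(\E_sX_q)\|_2\le L\|\Delta_q\|_2+C|q-s|^H$. Gr\"onwall's lemma gives
\[
\|\Delta_r\|_2\le C\sup_{q\in[s,r]}\|K_{s,q}-\E_sK_{s,q}\|_2+C|r-s|^{1+H},
\]
which proves the first claim. If $\alpha>0$, that claim applies with $\kappa=1$ and yields $\|X_q-\E_sX_q\|_2\le C|q-s|^H$. Then $\|K_{s,r}-\E_sK_{s,r}\|_2\le\int_s^r\|g(X_q)-g(\E_sX_q)\|_2\dd q\le C|r-s|^\beta$, and the second claim follows.
\end{proof}

The telescoping argument in the next proof is a version of the method of \cite{DR14}; see \cite{AGRT25} for its use with fractional noise.

\begin{lem}\label{lem:average}
Let $X,Y$ be $(\kappa,\Lambda)$-regular on $I$, with the same $B$ and $\sigma$, and let $f\in C_b^\infty$.
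\begin{enumerate}[label=(\alph*)]
\item If $-\frac1{2H}<\gamma<0$ and $(\gamma-1)H+\kappa>0$, then
\[
\Big\|\int_If(X_r)\dd r\Big\|_2\le C\|f\|_{\cC^\gamma}\big(|I|^{1+\gamma H}+\Lambda|I|^{1+(\gamma-1)H+\kappa}\big).
\]
\item If $\kappa=\beta$ and $S=\sup_{r\in I}\|X_r-Y_r\|_2$, then
\[
\Big\|\int_I\big(f(X_r)-f(Y_r)\big)\dd r\Big\|_2\le C\|f\|_{\cC^\alpha}\big(S^{1/2}|I|^{(1+\eps)/2}+\Lambda|I|^{1+\eps}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma<1$ satisfy $(\gamma-1)H+\kappa>0$, and fix $s<r$ in $I$. Put $s_k=r-2^{-k}(r-s)$ and $V_k=\E_{s_k}X_r+\sigma U^{s_k}_r$, so that $\|X_r-V_k\|_2\le\Lambda|r-s_k|^\kappa$. Each of $V_k$ and $V_{k+1}$ is the sum of $\sigma U^{s_{k+1}}_r$ and an $\cF_{s_{k+1}}$-measurable variable. Hence
\[
\big|\E_{s_{k+1}}[f(V_{k+1})-f(V_k)]\big|\le[\cG_{r-s_{k+1}}f]_{1;\R^d}\,|V_{k+1}-V_k| .
\]
We apply $\E_s$, use \eqref{eq:heat} and sum over $k\ge0$. This gives
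\begin{equation}\label{eq:telescope}
\|\E_sf(X_r)-\cG_{r-s}f(\E_sX_r)\|_2\le C\Lambda\|f\|_{\cC^\gamma}|r-s|^{(\gamma-1)H+\kappa}.
\end{equation}
Part (a) follows from \eqref{eq:telescope}, \eqref{eq:heat} and Lemma~\ref{lem:sewing}.

For (b), note that $(\alpha-1)H+\beta=\eps$ and $(\alpha-\frac12)H=\frac{\eps-1}2$. Apply \eqref{eq:telescope} to $X$ and $Y$ with $\gamma=\alpha$, and use \eqref{eq:heat} with $\theta=\frac12$. Since $\|\,|\E_s(X_r-Y_r)|^{1/2}\|_2\le S^{1/2}$, we get
\[
\|\E_s[f(X_r)-f(Y_r)]\|_2\le C\|f\|_{\cC^\alpha}\big(S^{1/2}|r-s|^{(\eps-1)/2}+\Lambda|r-s|^\eps\big).
\]
Lemma~\ref{lem:sewing} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:apriori}]
If $\alpha>0$, then $K$ is Lipschitz, and (i) and (ii) follow from Lemma~\ref{lem:regular}. Let $\alpha<0$. For an interval $I$, let $\Gamma_I$ be the best constant in $\|K_{s,t}\|_2\le\Gamma_I|t-s|^\beta$ on $I$. It is finite because $g$ is bounded. Lemma~\ref{lem:regular} and Lemma~\ref{lem:average}(a), with $f=g$, $\gamma=\alpha$ and $\kappa=\beta$, give
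\[
\Gamma_I\le C+C(1+\Gamma_I)|I|^{\beta-H}.
\]
So $\Gamma_I\le C$ once $|I|\le c$, and by concatenation for all $|I|\le1$. With Lemma~\ref{lem:regular} this proves (i). By Remark~\ref{rem:restart} we have $\E_s|K_{s,t}|^2\le C|t-s|^{2\beta}$, and (ii) follows from Lemma~\ref{lem:JN}.

For (iii), take $f=\nabla g$, $\gamma=\alpha-1$ and $\kappa=\beta$ in Lemma~\ref{lem:average}(a). This is allowed, because $\gamma H>-\frac12$ and $(\gamma-1)H+\beta=1+2\gamma H>0$. With Remark~\ref{rem:restart} we get $\E_s|\int_s^t\nabla g(X_r)\dd r|^2\le C|t-s|^{2(\beta-H)}$. Since $\beta-H>\frac12$, Lemma~\ref{lem:JN} applies again.
\end{proof}

\begin{cor}\label{cor:tight}
Let $g\in C_b^\infty$, $\eta\in(0,H)$, and let $X$ solve \eqref{eq:sde}. There is $C_0=C_0(\eta,H,d,u)$ such that, for all $t\ge0$ and $m\ge1$,
\[
\big\|\,\|X\|_{C^\eta([t,t+1])}\big\|_m\le C_0\big(\sqrt m+\|X_0\|_m\big)+Cm^{1-\bar\beta}.
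\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:gronwall} with $\bar x=0$ and $f_t=K_t+W^H_t+tu(0)$ to bound $\sup_{[t,t+1]}|X|$. On $[t,t+1]$ we also have $[X]_\eta\le[K]_\eta+[W^H]_\eta+|u(0)|+L\sup|X|$. Conclude by Theorem~\ref{th:apriori}(ii) and the Gaussian bound $\|[W^H]_{\eta;[s,s+1]}\|_m\le C(\eta,H,d)\sqrt m$.
\end{proof}

\section{Construction and Uniqueness of Weak Solutions}\label{sec:weak}

In this section we prove the following.

\begin{thm}\label{th:weak}
Let $X$ be a solution in some set-up, and let $\zeta$ be an $\cF_0$-measurable variable with values in a Polish space. Then $(\zeta,\Phi^n(X_0,N),N)\to(\zeta,X,N)$ in the sense of finite-dimensional distributions. Moreover, \eqref{eq:sde} has a weak solution for every generalised initial condition, and this solution is unique in law.
\end{thm}

\subsection{Controls and Their Cost}

For $I=[s,t]$ put
\[
\chi_I(r)=\frac{(r-s)_+}{t-s}\wedge1,\qquad e_I(r)=\frac{(r-s)_+^\nu-(r-t)_+^\nu}{(t-s)\Gamma(1+\nu)} .
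\]
Then $\sI^{1-\nu}e_I=\chi_I$. Since $|\nu|<\frac12$, scaling gives $\|e_I\|_{L^2(\R_+)}=c|I|^{-H}$.

\begin{lem}\label{lem:cost}
Let $I_j=[s_j,s_{j+1}]$ be finitely or countably many consecutive intervals in $[0,T]$, with $s_0=0$. Let $z_j$ be $\cF_{s_j}$-measurable with $\sum_j|I_j|^{-H}\|z_j\|_2<\infty$, and put $h=\sum_jz_j\chi_{I_j}$. For $\cF_0$-measurable $\zeta$, let $\cE=\Ent\big(\Law(\zeta,N+h)\,|\,\Law(\zeta,N)\big)$, with paths restricted to $[0,T]$. Then
\[
\cE^{1/2}\le C\sum_j|I_j|^{-H}\|z_j\|_2 .
\]
If all $I_j$ have length $\tau\le1$ and they cover $[0,T]$, then also $\cE^{1/2}\le C_T\,\tau^{(\nu\wedge0)-1}\max_j\|z_j\|_2$.
\end{lem}

\begin{proof}
The process $f=\sigma^{-1}\sum_jz_je_{I_j}$ is adapted. Since $U=\frac{\mathrm d}{\mathrm dt}\sI^{1-\nu}B$ is a linear function of the path $B$, replacing $B$ by $B+\int_0^\cdot f\dd r$ turns $N$ into $N+h$. F\"ollmer's inequality \cite[Prop.~1]{Leh13} states that, for adapted $f$, the entropy of $\Law(B+\int_0^\cdot f\dd r)$ relative to Wiener measure on $[0,T]$ is at most $\frac12\E\int_0^T|f|^2\dd r$. We apply it conditionally on $(\zeta,\psi)$ and obtain the same bound for $\cE$.

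The first claim is now the triangle inequality in $L^2(\Omega\times[0,T])$. For the second, the sum $\sum_i|e_{I_i}(r)|$ telescopes. It is at most $C\tau^{-1}r^\nu$ if $\nu\ge0$. If $\nu<0$, it is at most $C\tau^{-1}(r-s_j)^\nu$ for $r\in(s_j,s_{j+1})$. Squaring and integrating gives the claim.
\end{proof}

We use the following control twice. Let $X$ be a solution, let $g'\in C_b^\infty$, and let $Y_0$ be $\cF_0$-measurable. Define $Y$ successively on $I_0,I_1,\dots$ by
\begin{equation}\label{eq:control}
Y_t=Y_0+\int_0^t(g'+u)(Y_r)\dd r+N_t+h_t,\qquad h=\sum_jz_j\chi_{I_j},\qquad z_j=X_{s_j}-Y_{s_j}.
\end{equation}
On $I_j$ the control is $\cF_{s_j}$-measurable, so it can be absorbed into $\psi$ after restarting at $s_j$. Hence Theorem~\ref{th:apriori} applies to $Y$ on $I_j$. For $Z=X-Y$ and $t\in I_j$ we have
\begin{equation}\label{eq:Z}
Z_t-(1-\chi_{I_j}(t))z_j=K_{s_j,t}-\int_{s_j}^tg'(Y_r)\dd r+\int_{s_j}^t\big(u(X_r)-u(Y_r)\big)\dd r .
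\end{equation}
If $z_0\in L^2$, then $S_j=\sup_{t\in I_j}\|Z_t\|_2$ is finite for every $j$, by induction and Gr\"onwall's lemma.

\subsection{Stability and Compactness}

\begin{lem}\label{lem:limit}
Suppose that $X^n$ solves \eqref{eq:sde} with drift $g_n$, and that $(X^n,B,W^H)$ converges in law along a subsequence, for the locally uniform topology. Then the limit is a weak solution of \eqref{eq:sde}, for the filtration generated by $X$ and the increments of $B$.
\end{lem}

\begin{proof}
The law of $(B,W^H)$ does not depend on $n$. Independence of the future increments of $B$ from the past of $(X^n,B)$ passes to the limit. By \eqref{eq:gen}, $K^n$ is a fixed continuous function of $(X^n,W^H)$. For $|t-s|\le1$, Theorem~\ref{th:apriori}(i) and Lemma~\ref{lem:average}(a) give
\[
\|K^n_{s,t}\|_2\le C|t-s|^{\bar\beta},\qquad\Big\|K^n_{s,t}-\int_s^tg_k(X^n_r)\dd r\Big\|_2\le C\|g_n-g_k\|_{\cC^\alpha};
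\]
both are immediate if $\alpha>0$. Letting $n\to\infty$ with Fatou's lemma, and then $k\to\infty$, verifies Definition~\ref{def:sol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Fix $T$ and put $\delta_n=\|g-g_n\|_{\cC^\alpha}$. In this proof, constants may also depend on $T$ and on the constant $C_T$ of Definition~\ref{def:sol}.

\emph{Step 1.} We claim that, on subintervals of $[0,T]$ of length at most $1$, $X$ is $(\beta,C)$-regular and
\begin{equation}\label{eq:Kn}
\Big\|K_{s,t}-\int_s^tg_n(X_r)\dd r\Big\|_2\le C\delta_n .
\end{equation}
For $\alpha>0$ this is clear from Lemma~\ref{lem:regular}. For $\alpha<0$, that lemma shows that $X$ is $(\kappa,C)$-regular with $\kappa=\frac{1+H}2$, and $(\alpha-1)H+\kappa=\eps/2>0$. Apply Lemma~\ref{lem:average}(a) to $f=g_k$ and to $f=g_k-g_n$, and let $k\to\infty$. We obtain $\|K_{s,t}\|_2\le C|t-s|^\beta$ and \eqref{eq:Kn}. A second use of Lemma~\ref{lem:regular} proves the claim.

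\emph{Step 2.} Partition $[0,T]$ into intervals $I_j$ of equal length $\tau\le1\wedge\frac1{8L}$. Define $Y$ by \eqref{eq:control} with $g'=g_n$ and $Y_0=X_0$. Let $R_j$ be the supremum over $I_j$ of the $L^2$ norm of \eqref{eq:Z}. By \eqref{eq:Kn}, Lemma~\ref{lem:average}(b) and Young's inequality,
\[
R_j\le C\big(S_j^{1/2}\tau^{(1+\eps)/2}+\tau^{1+\eps}+\delta_n\big)+L\tau S_j\le\tfrac14S_j+C(\tau^{1+\eps}+\delta_n).
\]
Since $S_j\le\|z_j\|_2+R_j$, it follows that
\[
\|z_{j+1}\|_2\le R_j\le\tfrac13\|z_j\|_2+C(\tau^{1+\eps}+\delta_n).
\]
As $z_0=0$, we get $\sup_{t\le T}\|Z_t\|_2\le C(\tau^{1+\eps}+\delta_n)$. We may assume that $\zeta$ includes $X_0$. Lemma~\ref{lem:cost} then gives
\[
\sup_{t\le T}\big(\|Z_t\|_2+\|h_t\|_2\big)+\cE^{1/2}\le C\tau^{\nu\wedge0}\big(\tau^\eps+\delta_n/\tau\big).
\]
Now $Y=\Phi^n(X_0,N+h)$. So $(\zeta,Y,N+h)$ is within $\cE^{1/2}$ of $(\zeta,\Phi^n(X_0,N),N)$ in total variation, by \eqref{eq:pinsker}. At each fixed time it is also close in $L^2$ to $(\zeta,X,N)$. Test against a bounded Lipschitz function of $\zeta$ and finitely many values of the paths. Let $n\to\infty$ and then $\tau\to0$. Since $\eps+(\nu\wedge0)>0$, the stated convergence follows.

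\emph{Step 3.} Taking $\zeta=(X_0,B|_{\R_-})$ gives uniqueness in law. For existence, let $X^n=\Phi^n(X_0,W^H)$. The processes $K^n$ are tight by Theorem~\ref{th:apriori}(ii). Since $X^n$ is a fixed continuous function of $(X_0,K^n+W^H)$, the $X^n$ are tight too, and Lemma~\ref{lem:limit} applies.
\end{proof}

\section{Uniqueness of the Invariant Measure and Rate of Convergence}\label{sec:unique}

The main result of this section is a loss of memory estimate, uniform in the past of the noise. Until Section~\ref{sec:proof} we assume $g\in C_b^\infty$.

\begin{thm}\label{th:forget}
Let $\psi$ be a deterministic continuous path, $N=\sigma_HU+\psi$ and $X^x=\Phi(x,N)$. If $|x-y|\le e^{\lambda t/4}$, then
\[
\big\|\Law(\Theta_t(X^x,N))-\Law(\Theta_t(X^y,N))\big\|_{\TV}\le Ce^{-ct^\varrho}.
\]
\end{thm}

We speak of the \emph{loop case} if $H<\frac12$ and $\alpha>1-\frac1{2H}$, and of the \emph{step case} otherwise. Fix $\tau_*\in(0,1]$ with $L^2\tau_*e^{L\tau_*}\le\lambda/2$. Fix also $\phi\in C_c^\infty((0,\tau_*))$ with $\phi\ge0$ and $\int\phi=1$. Let $\sa$ be a standard Gaussian vector in $\R^d$, independent of $U$. Define the block $\xi$ by $\xi_t=0$ for $t\le0$ and, for $t\ge0$,
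\begin{equation}\label{eq:block}
\xi_t=\begin{cases}U_{t\wedge1}&\text{in the step case},\\ U_{t\wedge1}-U_1\chi_{[1,2]}(t)+\sa\,\phi(t)&\text{in the loop case}.\end{cases}
\end{equation}
In both cases $\xi$ is constant on $[2,\infty)$. In the loop case it vanishes there.

\subsection{Splitting the Noise}

\begin{prop}\label{prop:split}
There is $\sigma>0$, depending only on $H$ and $\phi$, with the following property. Let $n\ge1$, $\ell\ge4$, $t_0\ge0$ and $t_k=t_0+k\ell$. If $\varrho<1$, assume also that $n^{1-2H}\le\ell^{2H}$. Let $\xi^0,\dots,\xi^{n-1}$ be independent copies of $\xi$. Then there is a continuous process $R$, independent of them, such that
\[
R+\sigma\sum_{k<n}\xi^k(\,\cdot\,-t_k)\quad\text{has the law of}\quad\sigma_HU .
\]
\end{prop}

\begin{proof}
Coordinates are independent, so we take $d=1$. Let $\mathcal H=L^2(0,1)\oplus\R$ and let $\sS$ be the operator of Lemma~\ref{lem:stop}. Define a bounded operator $E:\mathcal H\to L^2(\R_+)$ by
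\[
E(f,a)=\begin{cases}\sS f&\text{in the step case},\\ \sS f-\sI^{1-\nu}f(1)\,e_{[1,2]}+a\,\sI^\nu\phi'&\text{in the loop case}.\end{cases}
\]
Then $\langle\sk_t,E(f,a)\rangle=\sI^{1-\nu}E(f,a)(t)$ is the expression \eqref{eq:block}, with $\sI^{1-\nu}f$ and $a$ in place of $U$ and $\sa$. Hence $\xi$ has covariance $\langle E^*\sk_s,E^*\sk_t\rangle$.

Extend $Ev$ by zero to $\R_-$, and define $\mathcal T:\mathcal H^n\to L^2(\R_+)$ by $\mathcal T(v_k)_{k<n}=\sum_k(Ev_k)(\cdot-t_k)$. Then $\sum_k\xi^k(\cdot-t_k)$ has covariance $\langle\mathcal T^*\sk_s,\mathcal T^*\sk_t\rangle$, while $U$ has covariance $\langle\sk_s,\sk_t\rangle$.

Suppose that $\|\mathcal T\|\le C_*$, with $C_*$ independent of $n,\ell,t_0$, and put $\sigma=\sigma_H/C_*$. Then $\langle\sk_s,(\sigma_H^2-\sigma^2\mathcal T\mathcal T^*)\sk_t\rangle$ is a covariance, and we let $R$ be the corresponding centred Gaussian process. Its increments have smaller variance than those of $\sigma_HU$, so it has a continuous version. This $R$ has the required property.

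It remains to bound $\mathcal T$. We claim that $|Ev(t)|\le C\|v\|t^{-\theta}$ for $t\ge3$, with $\theta=1-\nu$ in the step case and $\theta=2-\nu$ in the loop case. The first bound is in Lemma~\ref{lem:stop}. In the loop case we have $e_{[1,2]}(t)=t^{\nu-1}/\Gamma(\nu)+O(t^{\nu-2})$, which cancels the leading term of $\sS f$. Also $\sI^\nu\phi'(t)=O(t^{\nu-2})$, because $\int\phi'=0$. This proves the claim. Consequently, for $r\ge4$,
\[
|\langle Ev(\cdot+r),Ev'\rangle|\le C\|v\|\|v'\|\Big(r^{-\theta}+\int_3^\infty(s+r)^{-\theta}s^{-\theta}\dd s\Big).
\]
We now use Schur's test on the matrix of these inner products, distinguishing three situations.
\begin{itemize}
\item In the loop case, or if $H>\frac12$, we have $\theta>1$ and the bracket is $O(r^{-\theta})$. So $\|\mathcal T\|^2\le C(1+\sum_{j\ge1}(j\ell)^{-\theta})\le C$.
\item If $H=\frac12$, then $Ev$ is supported in $[0,1]$, so the terms of $\mathcal T$ are orthogonal.
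\item Otherwise $\varrho=2H<1$ and $\theta\in(\frac12,1)$. The bracket is $O(r^{1-2\theta})=O(r^{-2H})$. So $\|\mathcal T\|^2\le C(1+n^{1-2H}\ell^{-2H})\le C$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Doeblin Condition}

Let $\sigma$ be given by Proposition~\ref{prop:split}.

\begin{prop}\label{prop:doeblin}
For every $M\ge1$ there is $p\in(0,1)$, depending only on $M$ and the usual parameters, with the following property. For all deterministic continuous $\psi$ with $\psi_0=0$ and all $|x-y|\le M$,
\[
\big\|\Law(\Phi_2(x,\psi+\sigma\xi))-\Law(\Phi_2(y,\psi+\sigma\xi))\big\|_{\TV}\le1-p .
\]
\end{prop}

In both proofs we put $N=\sigma U+\psi$.

\begin{proof}[Proof in the step case]
Since $\xi$ is constant after time $1$, it suffices to compare $\Phi_1(x,N)$ and $\Phi_1(y,N)$. Let $X=\Phi(x,N)$. Define $Y$ on $[0,1)$ by \eqref{eq:control}, with $g'=g$, $Y_0=y$ and $s_j=1-2^{-j}$.

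Theorem~\ref{th:apriori}(i) bounds the first two terms on the right of \eqref{eq:Z} by $C|I_j|^{\bar\beta}$ in $L^2$. Gr\"onwall's lemma gives $S_j\le C(\|z_j\|_2+|I_j|^{\bar\beta})$. Evaluating \eqref{eq:Z} at $s_{j+1}$, we find
\[
\|z_{j+1}\|_2\le C|I_j|^{\bar\beta}(1+\|z_j\|_2).
\]
The product $\prod_j(1+C|I_j|^{\bar\beta})$ converges, so $\sup_j\|z_j\|_2\le CM$. Inserting this above gives $\|z_j\|_2\le CM|I_j|^{\bar\beta}$.

In particular $\sum_j|z_j|<\infty$ almost surely. So $h$ and $Y=\Phi(y,N+h)$ extend continuously to $[0,1]$, and $Y_1=X_1$. As $\bar\beta>H$, Lemma~\ref{lem:cost} gives $\cE\le CM^2$. Therefore the law of $\Phi_1(x,N)=\Phi_1(y,N+h)$ has entropy at most $CM^2$ relative to that of $\Phi_1(y,N)$. By \eqref{eq:pinsker} we may take $p=\frac12e^{-CM^2}$.
\end{proof}

\begin{proof}[Proof in the loop case]
Mollifying $u$ preserves \eqref{eq:u}, and the solutions converge pathwise as the mollification is removed. So we may assume that $u$ is smooth. Constants in this proof may depend on $M$. We write $\mathbb B_\rho$ for the centred ball of radius $\rho$, and $|A|$ for Lebesgue measure.

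Let $\bar x$ solve $\bar x=y+\int_0^\cdot u(\bar x)\dd r+N$. Fix $x'\in\{x,y\}$. For $a\in\R^d$ put
\[
X^a=\Phi(x',N+a\phi),\qquad K^a=\int_0^\cdot g(X^a_r)\dd r,\qquad F(a)=X^a_{\tau_*}-\bar x_{\tau_*}.
\]
The random map $F:\R^d\to\R^d$ is $C^1$ and is determined by $U$. Since $a\phi$ can be absorbed into $\psi$, Theorem~\ref{th:apriori} applies to $X^a$ uniformly in $a$.

\emph{Step 1: the derivative.} We have $\nabla F(a)=J_{\tau_*}$, where
\[
J_t=\int_0^t\mathrm dA_r\,J_r+\phi(t)\,\mathrm{Id},\qquad A_t=\int_0^t(\nabla g+\nabla u)(X^a_r)\dd r .
\]
Choose $\eta\in(\frac12,\beta-H)$. Lemma~\ref{lem:young} gives $|J_{\tau_*}|\le C\exp(C[A]_{\eta;[0,1]}^{1/\eta})$. Since $1/\eta<2$ and $|\nabla u|\le L$, Theorem~\ref{th:apriori}(iii) yields
\begin{equation}\label{eq:DF}
\sup_{a\in\R^d}\E|\nabla F(a)|^{2d}\le C .
\end{equation}

\emph{Step 2: $F$ points inwards.} The path $z^a=X^a-\bar x-a\phi$ satisfies $z^a_{\tau_*}=F(a)$ and
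\[
z^a_t=x'-y+K^a_t+\int_0^t\big(u(\bar x_r+a\phi(r)+z^a_r)-u(\bar x_r)\big)\dd r .
\]
Put $q(a)=M+\sup_{t\le\tau_*}|K^a_t|$. By Gr\"onwall's lemma,
\begin{equation}\label{eq:za}
\sup_{t\le\tau_*}|z^a_t|\le e^{L\tau_*}(q(a)+L|a|).
\end{equation}
Treating $|w|\le1$ and $|w|\ge1$ separately, \eqref{eq:u} gives $\langle u(v+w)-u(v),w\rangle\le D'|w|-\lambda|w|^2$, with $D'=D+L+\lambda$. Hence $\langle u(\bar x_r+a\phi(r))-u(\bar x_r),a\rangle\le D'|a|-\lambda\phi(r)|a|^2$. Together with \eqref{eq:za} and the choice of $\tau_*$, this shows that
\begin{equation}\label{eq:inward}
\langle a,F(a)\rangle\le(q(a)+D')|a|-\lambda|a|^2+L\tau_*|a|\sup_{t\le\tau_*}|z^a_t|\le-\tfrac\lambda2|a|^2+Cq(a)|a| .
\end{equation}

\emph{Step 3: $F$ covers a ball.} For $\rho\ge1$, cover the sphere $\partial\mathbb B_\rho$ by at most $C\rho^d$ unit balls with centres $a_i\in\partial\mathbb B_\rho$. Put
\[
Q=\max_i\Big(q(a_i)+\sup_{|a-a_i|\le1}|F(a)-F(a_i)|\Big).
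\]
By Morrey's inequality, the $i$-th supremum is at most $C\|\nabla F\|_{L^{2d}(a_i+\mathbb B_1)}$. So \eqref{eq:DF} and Theorem~\ref{th:apriori}(ii) give $\E Q^{2d}\le C\rho^d$, that is, $\|Q\|_{2d}\le C\rho^{1/2}$. If $|a|=\rho$ and $|a-a_i|\le1$, then \eqref{eq:za} and \eqref{eq:inward} yield
\[
\langle a,F(a)\rangle\le\langle a_i,F(a_i)\rangle+|F(a_i)|+\rho Q\le-\tfrac\lambda2\rho^2+C\rho Q .
\]
By Markov's inequality we can fix $\rho$ and $C_1$ so large that, with probability at least $\frac34$,
\begin{equation}\label{eq:good}
\langle a,F(a)\rangle<-\rho\quad\text{on }\partial\mathbb B_\rho,\qquad\text{and}\qquad\int_{\mathbb B_\rho}|\det\nabla F|^2\dd a\le C_1 .
\end{equation}
On this event, for $|w|\le1$, the field $F-w$ points strictly inwards on $\partial\mathbb B_\rho$. By Brouwer's theorem it has a zero in $\mathbb B_\rho$. Thus $F(\mathbb B_\rho)\supset\mathbb B_1$.

\emph{Step 4: minorisation.} On the event \eqref{eq:good}, the area formula and the Cauchy--Schwarz inequality give, for every Borel set $A\subset\R^d$,
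\[
|A\cap\mathbb B_1|\le\int_{\mathbb B_\rho\cap F^{-1}(A)}|\det\nabla F|\dd a\le C_1^{1/2}\,|\mathbb B_\rho\cap F^{-1}(A)|^{1/2}.
\]
The density of $\sigma\sa$ is bounded below on $\mathbb B_\rho$. So the conditional law $\mu_{x'}$ of $F(\sigma\sa)$ given $U$ satisfies $\mu_{x'}(A)\ge c|A\cap\mathbb B_1|^2$. With probability at least $\frac12$, this holds for both $x'=x$ and $x'=y$. In that case
\[
1-\|\mu_x-\mu_y\|_{\TV}=\inf_A\big(\mu_x(A)+\mu_y(A^c)\big)\ge\tfrac c2|\mathbb B_1|^2 .
\]
So the two laws of $(U,F(\sigma\sa))$ are at distance at most $1-\frac c4|\mathbb B_1|^2$. Finally, $\phi$ vanishes after time $\tau_*$. Hence $\Phi_2(x',\psi+\sigma\xi)$ is a function of $(U,F(\sigma\sa))$, and this function is the same for both values of $x'$.
\end{proof}

\subsection{The Coupling}

\begin{proof}[Proof of Theorem~\ref{th:forget}]
We may assume $t^\varrho\ge20$. Put
\[
n=\lfloor t^\varrho/20\rfloor,\qquad\ell=4\lceil t^{1-\varrho}\rceil,\qquad t_k=\lceil t/2\rceil+k\ell .
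\]
Then $t_n\le t$. If $\varrho=2H<1$, then $n^{1-2H}\le t^{2H(1-2H)}\le\ell^{2H}$. By Proposition~\ref{prop:split} we may therefore realise the noise as
\[
N=\psi+R+\sigma\sum_{k<n}\xi^k(\cdot-t_k).
\]

\emph{Step 1: recurrence.} Let $\bar x$ solve $\bar x=y+\int_0^\cdot u(\bar x)\dd r+\psi+R$, so that $\bar x$ is a function of $R$. Let $x'\in\{x,y\}$, $K=\int_0^\cdot g(X^{x'}_r)\dd r$ and $G_j=\sup_{r\in[j,j+1]}|K_{j,r}|$. Apply Lemma~\ref{lem:gronwall} to $X^{x'}-\bar x$, with $f=K+\sigma\sum_k\xi^k(\cdot-t_k)$, and sum over the times $t_k$. Since $e^{-\lambda t_0/2}|x'-y|\le1$, we obtain
\[
\Sigma^{x'}:=\sum_{k<n}|X^{x'}_{t_k}-\bar x_{t_k}|\le Cn+\sum_{j<t_n}w_jG_j+C\sum_{k<n}\sup_r|\xi^k_r| .
\]
The weights $w_j=C\sum_{k<n:\,t_k>j}e^{-\lambda(t_k-j)/2}$ are deterministic, with $w_j\le C$ and $\sum_jw_j\le Cn$.

The sequence $(G_j)$ is a function of $N$. So its law can be computed in the original set-up, where $N=\sigma_HU+\psi$. There $G_j$ is $\cF_{j+1}$-measurable, and Theorem~\ref{th:apriori}(ii) with Jensen's inequality gives $\E_je^{2w_jG_j}\le e^{Cw_j}$. Hence $\E\exp(2\sum_jw_jG_j)\le e^{Cn}$. The variables $\sup_r|\xi^k_r|$ are i.i.d.\ with Gaussian tails. By the Cauchy--Schwarz inequality, $\E\exp(\Sigma^{x'})\le e^{Cn}$. We can thus fix $M\ge1$, independent of $t,x,y,\psi$, such that
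\begin{equation}\label{eq:recurrence}
\PP\big(\Sigma^{x'}\ge Mn/4\big)\le e^{-n}.
\end{equation}

\emph{Step 2: coupling given $R$.} On $[t_k,t_{k+1}]$ all blocks other than $\xi^k$ are constant. So
\[
X^{x'}_{t_{k+1}}=\Phi_\ell\big(X^{x'}_{t_k},(\psi+R)_{t_k,t_k+\cdot}+\sigma\xi^k\big).
\]
Given $R$, the sequence $(X^{x'}_{t_k})_{k\le n}$ is therefore a Markov chain with a deterministic initial value, and its transition kernels do not depend on $x'$. Since $\xi^k$ is constant after time $2$, Proposition~\ref{prop:doeblin} applies to these kernels for every value of $R$. Two states at distance at most $M$ thus have transition laws at distance at most $1-p$.

Given $R$, run the two chains together, using a measurable maximal coupling of the transition laws at each step. Call them $(\mathsf X_k)$ and $(\mathsf Y_k)$. Once equal, they stay equal. Each has the correct joint law with $R$, so \eqref{eq:recurrence} holds for both. Let $m_k=\#\{j<k:|\mathsf X_j-\mathsf Y_j|\le M\}$. Then $(1-p)^{-m_k}\mathbf 1_{\{\mathsf X_k\ne\mathsf Y_k\}}$ is a supermartingale, and so
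\[
\PP(\mathsf X_n\ne\mathsf Y_n,\ m_n\ge n/2)\le(1-p)^{n/2}.
\]
If $m_n<n/2$, then $\sum_{k<n}|\mathsf X_k-\mathsf Y_k|\ge Mn/2$. In that case one of the two chains realises the event in \eqref{eq:recurrence}. Altogether,
\[
\PP(\mathsf X_n\ne\mathsf Y_n)\le(1-p)^{n/2}+2e^{-n}\le Ce^{-ct^\varrho}.
\]
After time $t_n$ the increments of $N$ are those of $\psi+R$. So $\Theta_t(X^{x'},N)$ is a function of $(X^{x'}_{t_n},R)$, and this function does not depend on $x'$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Now let $g$ be general. Statement (1) is contained in Theorem~\ref{th:weak}.

\emph{Comparison of two solutions.} Let $(X,W^H)$ and $(Y,\tilde W^H)$ be weak solutions. The contributions $\psi$ of their pasts have the same law. So we can glue their data into one triple $(X_0,Y_0,\psi)$, and add an independent copy of $U$. Apply Theorem~\ref{th:forget} with drift $g_n$, conditionally on the triple. Then let $n\to\infty$, using Theorem~\ref{th:weak} and lower semicontinuity. After adjusting the constants, we obtain
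\begin{equation}\label{eq:compare}
\big\|\Law(\Theta_t(X,W^H))-\Law(\Theta_t(Y,\tilde W^H))\big\|_{\TV}\le Ce^{-ct^\varrho}+\PP(|X_0|>e^{ct})+\PP(|Y_0|>e^{ct}).
\end{equation}
The right side tends to zero. In particular, all stationary solutions have the same law.

\emph{Existence.} Let $X^n$ solve the equation with drift $g_n$ from time $-n$, with $X^n=0$ on $(-\infty,-n]$. By Corollary~\ref{cor:tight}, $(X^n,B,W^H)$ is tight. Let $(X^*,B,W^H)$ be a limit point. By Lemma~\ref{lem:limit}, $X^*$ is a weak solution from every starting time. By Fatou's lemma, for all $t\in\R$,
\begin{equation}\label{eq:moments}
\big\|\,\|X^*\|_{C^\eta([t,t+1])}\big\|_m\le C_0\sqrt m+Cm^{1-\bar\beta}.
\end{equation}
Given $s,s'\in\R$, apply \eqref{eq:compare} to $X^*$ restarted at $s-t$ and at $s'-t$, and let $t\to\infty$. This shows that $\Theta_s(X^*,W^H)$ and $\Theta_{s'}(X^*,W^H)$ have the same law $\Pi$. So $X^*$ is stationary on $\R$, jointly with the increments of the noise. Consequently $\Law(X^*_0,B|_{\R_-})$ is invariant. Taking $Y=X^*$ in \eqref{eq:compare} and using \eqref{eq:moments} proves (3).

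\emph{Uniqueness.} Let $\mu$ be invariant. By (1) and restarting, the solution started from $\mu$ is stationary, so it has law $\Pi$. By invariance, $(X_0,W^H|_{[-t,0]})$ has the law of $(X_t,(W^H_{t+s}-W^H_t)_{s\in[-t,0]})$, which is determined by $\Pi$. Since $t$ is arbitrary and $W^H|_{\R_-}$ determines $B|_{\R_-}$, the measure $\mu$ is determined by $\Pi$.

\emph{Ergodicity.} Let $A$ be a shift-invariant event for $X^*$ and the increments of $W^H$, with $\PP(A)>0$. Approximating $A$ by cylinder events and shifting shows that, up to a null set, $A\in\cF_s$ for every $s\in\R$. So under $\PP(\,\cdot\,|A)$ the process $B$ is still a two-sided Brownian motion for $(\cF_t)$, and $X^*$ is still a stationary solution. Conditioning on $A$ therefore does not change the law, which forces $\PP(A)=1$. This completes the proof of (2).

\emph{Gaussian tails.} By Theorem~\ref{th:weak} and Fatou's lemma, Corollary~\ref{cor:tight} holds for every weak solution. Recall that $1-\bar\beta<\frac12$. So for $X^*$, and for any solution with bounded $X_0$, we have $\|\,\|X\|_{C^\eta([t,t+1])}\|_m\le2C_0\sqrt m$ for all sufficiently large $m$, uniformly in $t$. Expanding the exponential proves (4) with $\kappa_0=(16eC_0^2)^{-1}$.\qed

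\appendix

\section{Two Gr\"onwall Type Lemmas}

\begin{lem}\label{lem:gronwall}
Let $\bar x,f,z$ be continuous paths with $z_t=z_0+\int_0^t(u(\bar x_r+z_r)-u(\bar x_r))\dd r+f_{0,t}$. Put $F_j=\sup_{r\in[j,j+1]}|f_{j,r}|$. Then, with $C=C(L,\lambda,D)$,
\[
|z_t|\le e^{-\lambda t/2}|z_0|+C\sum_{0\le j<t}e^{-\lambda(t-j)/2}(1+F_j).
\]
\end{lem}

\begin{proof}
On $[j,j+1]$ the path $w_t=z_t-f_{j,t}$ is $C^1$. By \eqref{eq:u},
\[
\tfrac{\mathrm d}{\mathrm dt}|w|^2\le2D-2\lambda|w|^2+2LF_j|w|\le-\lambda|w|^2+C(1+F_j^2).
\]
So $|z_t|\le e^{-\lambda(t-j)/2}|z_j|+C(1+F_j)$ on this interval. Now iterate.
\end{proof}

\begin{lem}\label{lem:young}
Let $\eta\in(\frac12,1)$, let $A$ be a matrix-valued $C^1$ path, and let $J_t=\int_0^t\mathrm dA_r\,J_r+\phi(t)\,\mathrm{Id}$. Then $\sup_{[0,1]}|J|\le C\exp(C[A]_{\eta;[0,1]}^{1/\eta})$, with $C=C(\eta,d,\phi)$.
\end{lem}

\begin{proof}
Write $[A]=[A]_{\eta;[0,1]}$. On $I=[s,s+\delta]\subset[0,1]$, Young's estimate for the integral gives
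\[
[J]_{\eta;I}\le C[A]\big(|J_s|+\delta^\eta[J]_{\eta;I}\big)+C .
\]
For $\delta\le c(1+[A])^{-1/\eta}$ this implies $\sup_I|J|\le2|J_s|+C$. Iterate over at most $C(1+[A])^{1/\eta}$ such intervals.
\end{proof}

\section{Sewing and Moment Bounds}

The next two lemmas are special cases of L\^e's stochastic sewing lemma \cite{Le20} and quantitative John--Nirenberg inequality \cite{Le22}. We include their short proofs.

\begin{lem}\label{lem:sewing}
Let $F$ be bounded, continuous and adapted. Suppose that $\|\E_sF_r\|_2\le\sum_{i=1}^2\Gamma_i|r-s|^{\theta_i}$ for all $s<r$ in $I$, where $\theta_i>-\frac12$. Then $\|\int_IF_r\dd r\|_2\le C\sum_i\Gamma_i|I|^{1+\theta_i}$.
\end{lem}

\begin{proof}
Let $A_k$ be the sum of $\E_s\int_s^tF_r\dd r$ over the dyadic subintervals $[s,t]$ of $I$ of generation $k$. The difference $\int_IF_r\dd r-A_k$ is a sum of $2^k$ orthogonal terms of size $O(2^{-k})$, so it tends to zero in $L^2$. Next, $A_{k+1}-A_k$ is the sum of the $2^k$ orthogonal terms $(\E_v-\E_s)\int_v^tF_r\dd r$, where $v=\frac{s+t}2$. Each has norm at most $\|\E_v\int_v^tF_r\dd r\|_2\le C\sum_i\Gamma_i(2^{-k}|I|)^{1+\theta_i}$. Hence
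\[
\|A_{k+1}-A_k\|_2\le C\sum_i\Gamma_i2^{-k(1/2+\theta_i)}|I|^{1+\theta_i}.
\]
Sum over $k$ and add the bound for $A_0$.
\end{proof}

\begin{lem}\label{lem:JN}
Let $A$ be adapted, with a deterministic Lipschitz constant. Suppose that $\E_s|A_{s,t}|^2\le|t-s|^{2\kappa}$ for $0\le t-s\le1$, where $\kappa\in(\frac12,1)$. Then, for $\eta\in(0,\kappa)$ and $m\ge1$,
\[
\big(\E_s[A]^m_{\eta;[s,s+1]}\big)^{1/m}\le C(\kappa,\eta)\,m^{1-\kappa}.
\]
\end{lem}

\begin{proof}
For $\tau\le1$ let $Q_{s,\tau}=\sup_{r\le\tau}|A_{s,s+r}|$. Since $\kappa>\frac12$, dyadic chaining in $L^2$ gives $\E_sQ_{s,\tau}\le C_1\tau^\kappa$. This extends to bounded stopping times $s$, by approximating them from above with discrete ones.

Put $b=e^2C_1\tau^\kappa$. Applying Markov's inequality at the successive times at which $A$ has moved by $b$, we get $\PP(Q_{s,\tau}\ge kb\,|\,\cF_s)\le e^{-2k}$. Hence $\E_s\exp(Q_{s,\tau}/b)\le e^2$.

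For an integer $m$, use this bound on each of $m$ equal pieces of $[s,s+\tau]$. It gives $\E_s\exp(m^\kappa Q_{s,\tau}/b)\le e^{2m}$. As $(y/m)^m\le e^y$, we obtain $(\E_sQ^m_{s,\tau})^{1/m}\le Cm^{1-\kappa}\tau^\kappa$. A second chaining bounds the quantity in the statement by $Cm^{1-\kappa}\sum_j2^{j(\eta-\kappa+1/m)}$. This proves the claim for $m\ge2/(\kappa-\eta)$, and Jensen's inequality covers the other values of $m$.
\end{proof}

\section{Properties of the Operator $\sS$}

The following operator stops a fractional integral at time $1$. A closely related formula appears in \cite[Sec.~4]{Hai05}.

\begin{lem}\label{lem:stop}
Let $|\nu|<\frac12$. For $f\in L^2(0,1)$, put $\sS f=f$ on $(0,1)$ and
\[
\sS f(t)=\frac{\sin\pi\nu}\pi\int_0^1\frac{(t-1)^\nu(1-s)^{-\nu}}{t-s}f(s)\dd s,\qquad t>1 .
\]
Then $\sS:L^2(0,1)\to L^2(\R_+)$ is bounded, and $\sI^{1-\nu}\sS f(t)=\sI^{1-\nu}f(t\wedge1)$. If $\nu\ne0$ and $t\ge3$, then
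\[
\Big|\sS f(t)-\frac{\sI^{1-\nu}f(1)}{\Gamma(\nu)}\,t^{\nu-1}\Big|\le C\|f\|_{L^2}\,t^{\nu-2}.
\]
\end{lem}

\begin{proof}
The case $\nu=0$ is trivial, so let $\nu\ne0$. In the variables $a=t-1$ and $b=1-s$, the kernel is a multiple of $(a/b)^\nu/(a+b)$. A positive kernel $k$ that is homogeneous of degree $-1$ is bounded on $L^2(\R_+)$ if $\int_0^\infty k(1,b)b^{-1/2}\dd b<\infty$ \cite[Thm.~319]{HLP52}. This holds because $|\nu|<\frac12$.

For $s<1<t$ put $\omega=\frac{1-s}{t-s}$. The substitution $z=\frac{r-1}{t-r}$ gives
\[
\int_1^t\Big(\frac{r-1}{t-r}\Big)^\nu\frac{\mathrm dr}{r-s}=\int_0^\infty z^\nu\Big(\frac1{z+\omega}-\frac1{z+1}\Big)\dd z=\frac\pi{\sin\pi\nu}(1-\omega^\nu).
\]
By Fubini's theorem, for $t>1$,
\[
\int_1^t(t-r)^{-\nu}\sS f(r)\dd r=\int_0^1\big((1-s)^{-\nu}-(t-s)^{-\nu}\big)f(s)\dd s .
\]
This is the identity $\sI^{1-\nu}\sS f(t)=\sI^{1-\nu}f(1)$. The last claim follows from $\frac{\sin\pi\nu}\pi=\frac1{\Gamma(\nu)\Gamma(1-\nu)}$ and from $\frac{(t-1)^\nu}{t-s}=t^{\nu-1}+O(t^{\nu-2})$, uniformly in $s\in(0,1)$.
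\end{proof}

\end{document}
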